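\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathcal G}
\newcommand{\Opp}{\mathcal O}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Sp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Homeo}{\mathrm{Homeo}^+_\Z(\R)}

\begin{document}

\title{Universality of the nonlinear Maslov index}
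\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single order from contact geometry accounts for all quasimorphisms on free groups. For a suitable $n$, every rational combination of Brooks quasimorphisms is proportional to the growth function of the Eliashberg--Polterovich order along some contact action on $\RP^{2n-1}$. Every homogeneous quasimorphism of defect less than $1/100$ is a pointwise limit of such growth functions. In particular, Givental's nonlinear Maslov index alone determines stable commutator length in all free groups, up to a universal factor. We then compare this with the classical geometric quasimorphisms. Guichardet--Wigner quasimorphisms determine stable commutator length up to a logarithmic factor, and up to a constant factor on random words. For actions on the circle the loss is polynomial.
\end{abstract}

\maketitle
\tableofcontents

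\section{Introduction}

This article is about realizing quasimorphisms by partial orders of geometric origin. Ben Simon and Hartnick proved in \cite{BSH} that every nonzero homogeneous quasimorphism is proportional to a growth function of a quasi-total order. The order which serves this purpose is manufactured from the quasimorphism, and they stress the interest of realizations that are not tautological in this way. The ones they give, notably by actions on the circle and on Shilov boundaries, concern particular quasimorphisms. Here we fix the geometric order in advance and ask how many of the quasimorphisms on a free group it sees. The answers are as follows:
\begin{itemize}
\item[(a)] The Eliashberg--Polterovich order on the contactomorphisms of one fixed projective space sees all of them, up to a universal constant and pointwise limits (Theorem \ref{Main} and Corollary \ref{Universal}).
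\item[(b)] Its linear part, in varying dimension, determines stable commutator length up to a logarithm (Theorem \ref{Linear}).
\item[(c)] The order on the homeomorphisms of the circle misses stable commutator length by a power of the word length (Theorem \ref{Random}).
\end{itemize}

To state these results we need some terminology. Throughout, $F$ is a free group with a finite basis $S$ of cardinality $k\geq 2$. The \emph{defect} of $f:F\to\R$ is $D(f):=\sup|f(uv)-f(u)-f(v)|$. If it is finite, $f$ is a \emph{quasimorphism}, with \emph{homogenization} $\bar f(w):=\lim f(w^m)/m$. By Bavard duality \cite{Bavard,scl}, the stable commutator length of $w\in[F,F]$ is
\begin{equation}\label{Bavard}
\scl(w)=\sup_f\frac{f(w)}{2D(f)},
\end{equation}
where $f$ runs through the homogeneous quasimorphisms with $D(f)>0$.

By a \emph{Hamiltonian} we mean a time-dependent smooth function $H_t$ on $\C^n\setminus\{0\}$ with $H_t(\lambda\zeta)=\lambda^2H_t(\zeta)$ for $\lambda\in\R^\times$. Its flow descends to a contact isotopy of $\RP^{2n-1}$, and all contact isotopies arise in this way. Let $\G_n$ be the universal covering of the identity component of the contactomorphism group. The Hamiltonian $\frac\pi2|\zeta|^2$ generates the one-parameter group $z^t\in\G_n$ of rotations $e^{i\pi t}$, and $z:=z^1$ is central. Write $g\geq h$ if $h^{-1}g$ is generated by a non-negative Hamiltonian. This is the bi-invariant partial order of Eliashberg and Polterovich \cite{EP}, and its \emph{growth function} is
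\[
\gamma_z(g):=\lim_{m\to\infty}\frac{\inf\{p\in\Z\,|\,z^p\geq g^m\}}{m}.
\]
Givental's nonlinear Maslov index \cite{Givental} is a quasimorphism on $\G_n$ which is non-negative on elements $g\geq e$; see also \cite{BenSimon,GKPS}. We denote by $\mu$ its homogenization, normalized by $\mu(z)=1$. Then $\mu$ is monotone. For $n=1$ it is Poincar\'e's translation number $T$, and on $\Sp(2n,\R)$ it is the Guichardet--Wigner quasimorphism \cite{BargeGhys}.

\begin{problem}\label{Problem}
Is there an $\epsilon>0$ such that the pullbacks $\mu\circ\rho$ along homomorphisms $\rho:F\to\G_n$ approximate every homogeneous quasimorphism of defect less than $\epsilon$? Can this be achieved with $n$ fixed, with linear actions, or on the circle?
\end{problem}

By \eqref{Bavard}, a positive answer says that the Milnor--Wood type inequality $\mu(\rho(w))\leq 2D(\mu)\scl(w)$ is sharp, up to a constant, for \emph{every} $w$. We shall realize the following quasimorphisms exactly.

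\begin{definition}
A function $\phi:F\to\R$ with $\phi(u^{-1})=-\phi(u)$ has \emph{finite range} if there is an $R$ such that, whenever the product $uv$ of reduced words is reduced,
\[
\delta(u,v):=\phi(uv)-\phi(u)-\phi(v)
\]
depends only on the last $R$ letters of $u$ and the first $R$ letters of $v$. We denote by $d(\phi)$ the maximum of $|\delta(u,v)|$ over such products.
\end{definition}

Such a function is a quasimorphism. Examples are the Brooks functions, which count the occurrences of a word minus those of its inverse, and their linear combinations.

\begin{theorem}\label{Main}
Let $n$ be a multiple of $2^{115}$, and let $\phi:F\to\Q$ be of finite range with $d(\phi)\leq 1/100$. Then there is a homomorphism $\rho:F\to\G_n$ such that
\begin{equation}\label{Sandwich}
z^{\phi(w)-3}\leq\rho(w)\leq z^{\phi(w)+3}\qquad\text{for all }w\in F.
\end{equation}
In particular, $\gamma_z\circ\rho=\mu\circ\rho=\bar\phi$.
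\end{theorem}

Neither the dimension nor the constants depend on $\phi$ or on the rank of $F$. By \eqref{Sandwich}, any two elements $a,b$ of the group $\langle\rho(F),z\rangle$ satisfy $a\leq z^3b$ or $b\leq z^3a$. In the language of \cite{BSH}, the Eliashberg--Polterovich order thus makes this group into a quasi-total triple, and the translation number of $F$ acting on it is $\bar\phi$.

For $w\in[F,F]$ let $R_n(w)$, $R_{\rm lin}(w)$ and $R_{\rm circ}(w)$ be the suprema of $\mu(\rho(w))$, respectively $T(\rho(w))$, over all homomorphisms $\rho$ into $\G_n$, into any of the groups $\Sp(2m,\R)$, and into the group $\Homeo$ of lifted circle homeomorphisms.

\begin{corollary}\label{Universal}
Let $n$ be a multiple of $2^{115}$.
\begin{itemize}
\item[(i)] Every homogeneous quasimorphism $f$ on $F$ with $D(f)<1/100$ is a pointwise limit of functions $\gamma_z\circ\rho=\mu\circ\rho$ with $\rho:F\to\G_n$.
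\item[(ii)] For all $w\in[F,F]$ we have $\frac1{50}\scl(w)\leq R_n(w)\leq 2D(\mu)\scl(w)$.
\end{itemize}
\end{corollary}

The actions in Theorem \ref{Main} are nonlinear in an essential step of the construction. A different construction shows that linear actions come close.

\begin{theorem}\label{Linear}
If $w\in[F,F]$ has length $\ell>0$, then
\[
\frac{\scl(w)}{60\lceil\log_2 2\ell\rceil}\leq R_{\rm lin}(w)\leq 2\scl(w).
\]
\end{theorem}

On typical words the logarithm disappears, while the circle falls far behind.

\begin{theorem}\label{Random}
There are constants $c,C>0$, depending only on $k$, with the following property. Let $w$ be chosen uniformly among the elements of $[F,F]$ of even length $\ell$. Then with probability tending to $1$ as $\ell\to\infty$,
\[
R_{\rm circ}(w)\leq C\ell^{2/3}\qquad\text{and}\qquad \frac{c\,\ell}{\log\ell}\leq R_{\rm lin}(w)\leq 2\scl(w)\leq \frac{C\ell}{\log\ell}.
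\]
\end{theorem}

The last inequality is due to Calegari and Walker \cite{CWRandom}. Thus Problem \ref{Problem} has a positive answer for suitable fixed $n$, and a negative answer for $n=1$. We have not optimized the number $2^{115}$ and do not know what happens for small $n>1$. Nor do we know whether the logarithm in Theorem \ref{Linear} is necessary.

Earlier work in this direction concerns special words or special quasimorphisms. Boundaries of surfaces attain the Milnor--Wood bound under maximal representations \cite{BIW}. Calegari \cite{Faces} showed that the rotation number of a hyperbolic structure is extremal for the chains which virtually bound immersed surfaces. Calegari and Walker \cite{CWZig} studied maximal rotation numbers of words and bounded them from above by stable commutator length, and Heuer \cite{Heuer} obtained circle actions from letter-quasimorphisms. Brooks quasimorphisms span a pointwise dense subspace \cite{Grigorchuk}, but this statement carries no control of defects, and such control is the substance of Problem \ref{Problem}.

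The proof of Theorem \ref{Main} attaches a moving Legendrian to each path in a graph with fundamental group $F$. The Legendrian winds at the rate prescribed by $\phi$, and the Legendrians of paths which cross an edge in opposite directions are disjoint. Disjointness allows one Hamiltonian on the edge to push both of them along. This is a Legendrian relative of the stackings of Louder and Wilton \cite{LW}. We also use the classical spin embedding of the Einstein universe into a Lagrangian Grassmannian (cf.\ \cite{Satake}), a contraction argument familiar from contact squeezing (cf.\ \cite{EKP}), and the harmonic coordinates of \cite{DKNP}.

\section{Foundations}

\subsection{A Legendrian criterion for positivity}
We regard contactomorphisms as homogeneous symplectomorphisms of $(\C^n\setminus\{0\})/\pm1$, and we allow Hamiltonians to be piecewise smooth in time. Suppose that $H$ generates a path $g_t$ with $g_0=e$, and that $K$ generates a path $\psi_t$ with arbitrary initial point. Then
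\begin{equation}\label{Difference}
\psi_t^{-1}g_t\psi_0\quad\text{is generated by}\quad (H_t-K_t)\circ\psi_t .
\end{equation}
In particular, a pointwise inequality between Hamiltonians gives the same inequality between the elements they generate. Up to a bounded error, it is enough to have such an inequality along one Legendrian:

\begin{lemma}\label{Control}
If $g\in\G_n$ is generated by a Hamiltonian which is positive on $\R^n\setminus\{0\}$, then $g\geq z^{-1}$.
\end{lemma}

\begin{proof}
By compactness and homogeneity there is a $B>0$ with $H_t(x+iy)\geq-B|y|^2$ for all $t$ and all $x,y\in\R^n$. Conjugating $g$ by the symplectic map $x+iy\mapsto e^sx+ie^{-s}y$ replaces $H_t$ by
\[
H_t(e^sx+ie^{-s}y)\geq-Be^{-2s}|y|^2 .
\]
For large $s$ this conjugate is therefore $\geq z^{-1}$. The order is bi-invariant and $z$ is central, so $g\geq z^{-1}$.
\end{proof}

\subsection{Approximation by quasimorphisms of finite range}
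Let $f:F\to\R$ be a quasimorphism with $f(u^{-1})=-f(u)$, and let $L\geq1$. Given a reduced word $u$ and $j\in\Z/L\Z$, cut $u$ after each letter whose position is congruent to $j$, and add up the values of $f$ on the pieces. Let $f^{(L)}(u)$ be the average of these $L$ sums.

\begin{lemma}\label{Approx}
The function $f^{(L)}$ has finite range, $d(f^{(L)})\leq D(f)$, and $|f^{(L)}(u)-f(u)|\leq D(f)|u|/L$.
\end{lemma}

\begin{proof}
Antisymmetry is clear. If $uv$ is reduced, each system of cuts of $uv$ induces systems of cuts of $u$ and $v$, and only the piece containing the junction contributes to $\delta(u,v)$. Its contribution is at most $D(f)$ in absolute value, and depends only on the $L$ letters on either side of the junction. The last estimate holds because each cut changes the sum by at most $D(f)$, and there are at most $|u|/L$ cuts on average.
\end{proof}

\subsection{Lagrangians from Clifford multiplication}\label{SecClifford}
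For $v\in\R^d$ let $\gamma(v)$ be the sum of exterior multiplication by $v$ and its adjoint, acting on $\bigwedge\R^d\cong\R^{2^d}$. These matrices are real, symmetric and traceless, and
\[
\gamma(v)\gamma(v')+\gamma(v')\gamma(v)=2\langle v,v'\rangle .
\]
Every $O\in SO(d)$ induces an $\hat O\in SO(2^d)$ with $\hat O\gamma(v)\hat O^{-1}=\gamma(Ov)$. Taking direct sums, we let $\gamma(v)$ act on $\R^n$ for any multiple $n$ of $2^d$.

For a unit vector $v$ and $\theta\in\R/\Z$ define the Lagrangian subspace
\[
L(\theta,v):=e^{i\pi\theta}e^{i\pi\gamma(v)/4}\,\R^n=\{\zeta\in\C^n\,|\,i\gamma(v)\bar\zeta=e^{-2\pi i\theta}\zeta\}.
\]
The second description holds because $U\R^n=\{\zeta\,|\,UU^{T}\bar\zeta=\zeta\}$ for unitary $U$. We use the same symbol for the corresponding Legendrian in $\RP^{2n-1}$. Note that $z^tL(\theta,v)=L(\theta+t,v)$.

\begin{lemma}\label{Intersections}
\begin{itemize}
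\item[(i)] If the Legendrians $L(\theta,v)$ and $L(\theta',v')$ meet, then $\cos2\pi(\theta-\theta')=\langle v,v'\rangle$.
\item[(ii)] If $L(\theta,v)$, $L(\theta',v')$ and $L(\theta'',v'')$ have a common point, then $v,v',v''$ are linearly dependent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a common unit vector. For (i), compute $\operatorname{Re}\langle\gamma(v)\bar\zeta,\gamma(v')\bar\zeta\rangle$ once by the Clifford relation and once by the equations for $\zeta$. For (ii), choose a nontrivial real relation $ae^{-2\pi i\theta}+a'e^{-2\pi i\theta'}+a''e^{-2\pi i\theta''}=0$. Then $\gamma(av+a'v'+a''v'')\bar\zeta=0$, and $\gamma(u)$ is invertible for $u\neq0$.
\end{proof}

\section{Construction of contact actions}

Throughout this section $\phi$ and $n$ are as in Theorem \ref{Main}.

\subsection{The height graph}
Blow up the vertex of the rose on $S$ into a tree, so as to obtain a trivalent graph $X$ with $\pi_1(X)=F$. We write $\bar p$ for the reverse of an edge path $p$. A reduced edge path spells a reduced word when its tree edges are omitted, so $\phi$ and $\delta$ are defined on reduced edge paths. Choose $R\geq 1$ such that $\delta(p,q)$ depends only on the last $R$ edges of $p$ and the first $R$ edges of $q$. For reduced $pe$, with $e$ an edge, the increments $\phi(pe)-\phi(p)=\phi(e)+\delta(p,e)$ take finitely many rational values. Let $N$ be a common denominator for them.

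\begin{definition}
The \emph{height graph} $Y$ is the following finite directed graph. Its vertices are the pairs $(p,s)$, where $p$ is a reduced path of length $R$ in $X$ and $s\in\frac1N\Z/\Z$. Whenever $pe$ is reduced, there is an edge from $(p,s)$ to $(p',s+\phi(pe)-\phi(p))$, where $p'$ consists of the last $R$ edges of $pe$.

The projection $\iota:Y\to X$ maps this edge linearly onto $e$. The \emph{height} $\Theta:Y\to\R/\Z$ takes the value $s$ at $(p,s)$ and increases linearly by the real number $\phi(pe)-\phi(p)$ along the edge.
\end{definition}

Let $\Opp\subset Y\times Y$ be the closure of the set of pairs $(a,b)$ of interior points of edges such that $\iota(a)=\iota(b)$ and the two edges run through $X$ in opposite directions. This is a finite graph, invariant under $(a,b)\mapsto(b,a)$. The bound on $d(\phi)$ enters through the following lemma.

\begin{lemma}\label{Drift}
On each connected component of $\Opp$, the function $\Theta(a)-\Theta(b)$ takes values in an arc of length $1/50$.
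\end{lemma}

\begin{proof}
At a vertex $((p,s),(q,s'))$ of $\Opp$ the path $p\bar q$ is reduced, and we put $J:=s-s'+\delta(p,\bar q)\in\R/\Z$.

Consider an edge of $\Opp$, formed by an edge of $Y$ leaving $(p,s)$ along $e$ and an edge leaving $(q,s')$ along $\bar e$. Lift $s,s'$ to $\R$, and set
\[
J_0:=s-s'+\phi(pe\bar q)-\phi(p)-\phi(\bar q).
\]
Along $e$, the function $\Theta(a)-\Theta(b)$ runs linearly from
\[
s-s'-\phi(q\bar e)+\phi(q)=J_0-\delta(p,e\bar q)
\]
to
\[
s-s'+\phi(pe)-\phi(p)=J_0-\delta(pe,\bar q).
\]
Hence $J\equiv J_0$ at both ends of the edge, and $\Theta(a)-\Theta(b)$ stays within $d(\phi)$ of $J_0$. So $J$ is constant on each component, and the lemma follows.
\end{proof}

\subsection{Lagrangians over the height graph}
We shall attach a Lagrangian $L(\theta(a),v(a))$ to each $a\in Y$. In view of Lemma \ref{Intersections}, their intersections are governed by
\[
\kappa(a,b):=\cos2\pi(\theta(a)-\theta(b))-\langle v(a),v(b)\rangle .
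\]
We cannot prevent $\kappa$ from vanishing on $\Opp$, but we can prevent it from changing sign.

\begin{proposition}\label{Macro}
There are continuous, piecewise smooth maps $\theta:Y\to\R/\Z$ and $v:Y\to S^{114}$ with the following properties:
\begin{itemize}
\item[(i)] $\theta$ is everywhere within $1/100$ of $\Theta$.
\item[(ii)] On each component of $\Opp$, either $\kappa\geq0$ throughout or $\kappa\leq0$ throughout.
\item[(iii)] If $(a,b)\in\Opp$, then $v(a),v(b)$ are linearly independent. If also $(a,c)\in\Opp$ and $c\neq b$, then so are $v(a),v(b),v(c)$.
\end{itemize}
\end{proposition}

We first construct the part of $v$ which is responsible for (iii).

\begin{lemma}\label{Types}
There is a continuous, piecewise smooth map $\sigma:Y\to S^{14}$ such that $\sigma(a)\perp\sigma(b)$ for $(a,b)\in\Opp$, and $\sigma(b)\neq\pm\sigma(c)$ whenever $b\neq c$ and $\iota(b)=\iota(c)$.
\end{lemma}

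\begin{proof}
Let $\epsilon_1,\dots,\epsilon_5$ be the standard basis of $\R^5$, and number the half-edges at each vertex of $X$ by $1,2,3$. At a vertex $(p,s)$ of $Y$ put $\tau:=\epsilon_j$, where $j$ is the number of the half-edge through which $p$ arrives.

Parametrize each edge $e$ of $X$ by $t\in[0,1]$, and let $i,j$ be the numbers of its half-edges at $t=0$ and $t=1$. On the edges of $Y$ above $e$, prescribe $\tau$ at $t=0,\frac14,\frac12,\frac34,1$ as follows:
\[
\begin{array}{llllll}
\text{edges running along }e:&\epsilon_{i'}&\epsilon_4&\epsilon_4&\epsilon_j&\epsilon_j\\
\text{edges running along }\bar e:&\epsilon_i&\epsilon_i&\epsilon_5&\epsilon_5&\epsilon_{j'}
\end{array}
\]
The first and last columns are the values already given at the vertices. Here $i'\neq i$ and $j'\neq j$, since paths are reduced. Interpolate by quarter circles or by constants. Then $\tau(a)\perp\tau(b)$ on $\Opp$.

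Next choose a piecewise smooth map $\nu$ from $Y$ to an open hemisphere of $S^2$ such that $(\iota,\nu)$ is injective. To do so, give distinct values to the vertices, and put the arcs above each edge of $X$ in general position in the three-dimensional space $(0,1)\times\R^2$. Now take $\sigma:=\tau\otimes\nu\in\R^5\otimes\R^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Macro}]
Define $G:\Z/100\Z\to\R$ by
\[
G(0)=\tfrac45,\qquad G(m)=\cos\tfrac{2\pi m}{100}\ \text{ for }23\leq|m|\leq27,
\]
and $G(m)=0$ otherwise. We have
\[
\sum_{m\neq0}|G(m)|=4\bigl(\sin\tfrac{2\pi}{100}+\sin\tfrac{4\pi}{100}\bigr)<0.76 .
\]
The matrix $G(j-j')$ is thus diagonally dominant, and is the Gram matrix of vectors $u_j\in\R^{100}$, $j\in\Z/100\Z$. The function $B(m):=\cos\frac{2\pi m}{100}-G(m)$ satisfies
\begin{equation}\label{Plateau}
B(m)\geq0\ \text{ for }|m|\leq27,\qquad B(m)\leq0\ \text{ for }23\leq|m|\leq50 .
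\end{equation}

For $s\in\R$ let $\chi_j(s):=\max\{0,1-|100s-j|\}$, and define the $1$-periodic functions
\[
\xi(s):=\sum_{j\in\Z}\chi_j(s)e^{2\pi ij/100},\qquad u(s):=\sum_{j\in\Z}\chi_j(s)u_j .
\]
Then $|u(s)|^2\leq\frac45<\cos^2\frac\pi{100}\leq|\xi(s)|^2$. For $a\in Y$ and $s=\Theta(a)$ put
\[
e^{2\pi i\theta(a)}:=\frac{\xi(s)}{|\xi(s)|},\qquad
v(a):=\frac{\bigl(u(s),\ \sqrt{|\xi(s)|^2-|u(s)|^2}\;\sigma(a)\bigr)}{|\xi(s)|}\in\R^{100}\oplus\R^{15}.
\]
Property (i) is clear, and (iii) follows from Lemma \ref{Types} by projecting to $\R^{15}$.

For (ii), let $(a,b)\in\Opp$ have heights $s,s'$. Since $\sigma(a)\perp\sigma(b)$,
\[
|\xi(s)|\,|\xi(s')|\,\kappa(a,b)=\sum_{j,j'}\chi_j(s)\chi_{j'}(s')B(j-j').
\]
Only terms with $|j-j'-100(s-s')|<2$ contribute. Let $r$ be the distance from $100(s-s')$ to $100\Z$. By \eqref{Plateau}, $\kappa\geq0$ if $r\leq26$, and $\kappa\leq0$ if $r\geq24$. By Lemma \ref{Drift}, $r$ varies by at most $2$ on a component of $\Opp$, so one of these two conditions holds on the whole component.
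\end{proof}

\subsection{Removing the intersections}
Write $L(a):=L(\theta(a),v(a))$. By Proposition \ref{Macro}, opposite Legendrians touch only from one side, and different partners of $L(a)$ touch it at different points. A small nonlinear perturbation can therefore separate all pairs at once.

\begin{proposition}\label{Disjoint}
There is a continuous family $(\beta_a)_{a\in Y}$ in $\G_n$, smooth along each edge, such that $z^{-1/4}\leq\beta_a\leq z^{1/4}$ and
\[
\beta_aL(a)\cap\beta_bL(b)=\emptyset\qquad\text{for all }(a,b)\in\Opp .
\]
\end{proposition}

\begin{proof}
Let $\varsigma:=1$ on those components of $\Opp$ on which $\kappa\geq0$ throughout, and $\varsigma:=-1$ on the others. Then $\varsigma\kappa\geq0$ and $\varsigma(a,b)=\varsigma(b,a)$. On the compact set $Z:=\{\kappa=0\}\subset\Opp$ we have $\sin2\pi(\theta(a)-\theta(b))\neq0$, because $|\langle v(a),v(b)\rangle|<1$. Thus
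\[
\varepsilon(a,b):=-\varsigma(a,b)\operatorname{sign}\sin2\pi(\theta(a)-\theta(b))
\]
is a locally constant function $Z\to\{\pm1\}$, with $\varepsilon(b,a)=-\varepsilon(a,b)$. Consider the compact subsets
\[
P^\pm:=\{(a,x)\,|\,x\in L(a)\cap L(b)\text{ for some }(a,b)\in Z\text{ with }\varepsilon(a,b)=\pm1\}
\]
of $Y\times\RP^{2n-1}$. They are disjoint, by Lemma \ref{Intersections}(ii) and Proposition \ref{Macro}(iii). Choose a continuous function $h:Y\times\RP^{2n-1}\to[-1,1]$, smooth over each edge, which equals $\pm1$ near $P^\pm$. For $0<\eta\leq\frac14$ let $\beta_a^\eta$ be the time-$\eta$ flow of $\frac\pi2h(a,[\zeta])|\zeta|^2$. Then $z^{-1/4}\leq\beta_a^\eta\leq z^{1/4}$, and we claim that $\beta_a:=\beta^\eta_a$ works for small $\eta$.

Otherwise there are $\eta_m\to0$, pairs $(a_m,b_m)\to(a,b)$ in $\Opp$ and points $x_m\to x$ with
\[
x_m\in\beta_{a_m}^{\eta_m}L(a_m)\cap\beta_{b_m}^{\eta_m}L(b_m).
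\]
Then $x\in L(a)\cap L(b)$, so $(a,b)\in Z$ by Lemma \ref{Intersections}(i). Put $\varepsilon:=\varepsilon(a,b)$. We have $h=\varepsilon$ near $(a,x)$ and $h=-\varepsilon$ near $(b,x)$. For large $m$ the two flows thus coincide near $x$ with the rotations $z^{\pm\varepsilon\eta_m}$, and
\[
x_m\in L(\theta(a_m)+\varepsilon\eta_m,v(a_m))\cap L(\theta(b_m)-\varepsilon\eta_m,v(b_m)).
\]
By Lemma \ref{Intersections}(i), the function
\[
\eta\mapsto\varsigma(a,b)\Bigl(\cos2\pi\bigl(\theta(a_m)-\theta(b_m)+2\varepsilon\eta\bigr)-\langle v(a_m),v(b_m)\rangle\Bigr)
\]
vanishes at $\eta_m$. But for large $m$ it is non-negative at $0$, and by the choice of $\varepsilon$ its derivative is positive on $[0,\eta_m]$. This is a contradiction.
\end{proof}

\subsection{The holonomy}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
For $a\in Y$ let $\psi_a$ be the contactomorphism $\beta_a\,e^{i\pi\theta(a)}e^{i\pi\gamma(v(a))/4}$. It maps $\RP^{n-1}$ to $\Lambda(a):=\beta_aL(a)$. Along each of the finitely many edges of $Y$, $\psi_a$ is a piecewise smooth path. Choose $A$ such that the Hamiltonians $K$ of all these paths satisfy $|K_t(\zeta)|<A|\zeta|^2$.

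Let $e$ be an edge of $X$, parametrized by $[0,1]$. The Legendrians $\Lambda(a)$ of the edges of $Y$ which run along $e$ sweep out a compact subset of $[0,1]\times\RP^{2n-1}$, and so do those of the edges which run along $\bar e$. These two sets are disjoint by Proposition \ref{Disjoint}. Choose a Hamiltonian $H^e_t$ which equals $A|\zeta|^2$ on the first and $-A|\zeta|^2$ on the second, and let $\hol(e)\in\G_n$ be the element it generates. Then $\hol(\bar e):=\hol(e)^{-1}$ is generated by $-H^e_{1-t}$. Composing along paths gives an anti-homomorphism $\hol:F\to\G_n$.

Represent $w\in F$ by a reduced closed path in $X$, and choose a path $p$ of length $R$ such that $pw$ is reduced. Then $w$ lifts to a directed path $(a_t)_{t\in[0,1]}$ in $Y$ starting at $(p,0)$. Along it the height increases by $\phi(pw)-\phi(p)\geq\phi(w)-\frac1{100}$. Hence a continuous real lift $\theta_t$ of $\theta(a_t)$ satisfies $\theta_1-\theta_0\geq\phi(w)-\frac3{100}$.

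We regard $e^{i\pi\gamma(v)/4}$ as the element of $\G_n$ generated by $\frac\pi8\langle\gamma(v)\zeta,\zeta\rangle$, which lies between $z^{-1/4}$ and $z^{1/4}$. Then
\[
\tilde\psi_t:=\beta_{a_t}\,z^{\theta_t}\,e^{i\pi\gamma(v(a_t))/4}
\]
is a continuous lift of $\psi_{a_t}$ to $\G_n$, with $z^{\theta_t-1/2}\leq\tilde\psi_t\leq z^{\theta_t+1/2}$.

By construction, the Hamiltonian which generates $\hol(w)$ is strictly larger on $\Lambda(a_t)$ than the Hamiltonian of $\tilde\psi_t$. So \eqref{Difference} and Lemma \ref{Control} give $\tilde\psi_1^{-1}\hol(w)\tilde\psi_0\geq z^{-1}$, whence
\[
\hol(w)\geq\tilde\psi_1z^{-1}\tilde\psi_0^{-1}\geq z^{\theta_1-\theta_0-2}\geq z^{\phi(w)-3}.
\]
The same inequality for $w^{-1}$ gives $\hol(w)\leq z^{\phi(w)+3}$.

Now run this construction for $-\phi$ and put $\rho(w):=\hol(w)^{-1}$. This is a homomorphism satisfying \eqref{Sandwich}. Finally, apply \eqref{Sandwich} to $w^m$ and let $m\to\infty$. Since $\mu$ is monotone, and in particular $z^p\geq z^q$ for integers $p,q$ only if $p\geq q$, we obtain $\mu(\rho(w))=\gamma_z(\rho(w))=\bar\phi(w)$.
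\end{proof}

\begin{proof}[Proof of Corollary \ref{Universal}]
Choose an antisymmetric $f':F\to\Q$ so close to $f$ in the uniform norm that $D(f')\leq1/100$. By Lemma \ref{Approx}, Theorem \ref{Main} applies to $\phi=f'^{(L)}$, and $|\bar\phi(w)-f(w)|\leq|w|/(100L)$. Letting $L\to\infty$ proves (i). The lower bound in (ii) follows from (i) and \eqref{Bavard} by rescaling $f$. The upper bound is \eqref{Bavard} applied to $\mu\circ\rho$.
\end{proof}

\section{Linear actions}

Throughout this section $w\in[F,F]$ is cyclically reduced of length $\ell>0$. The upper bound in Theorem \ref{Linear} follows from \eqref{Bavard}, since $\mu$ has defect at most $1$ on $\Sp(2n,\R)$ for every $n$ \cite{BargeGhys,BIW}. For the lower bound we compare both sides with statistics of subwords.

\subsection{Subword statistics}
For a reduced word $g$, let $N_g$ be the number of the $\ell$ positions of the cyclic word $w$ at which an occurrence of $g$ begins; occurrences may wrap around. Put
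\[
I_g:=N_g-N_{g^{-1}},\qquad a_L:=\frac1L\sum_{|g|=L}|I_g| .
\]
Since $I_g=\sum_sI_{gs}$, where $gs$ runs over the reduced one-letter extensions of $g$, the sequence $La_L$ is non-decreasing.

\begin{lemma}\label{Dyadic}
With $J:=\lceil\log_22\ell\rceil$ we have $\scl(w)\leq\frac12\sum_{j=1}^Ja_{2^j}$.
\end{lemma}

\begin{proof}
Let $f$ be a homogeneous quasimorphism of defect $D$. The homogenization of $f^{(L)}$ takes the value
\[
f_L:=\frac1L\sum_{|g|=L}f(g)N_g
\]
at $w$. We have $f_1=0$ because $w\in[F,F]$, and $|f(w)-f_{2^J}|\leq D/2$ by Lemma \ref{Approx}.

If $g=g'g''$ with $|g'|=|g''|=L$, put $\Delta(g):=f(g)-f(g')-f(g'')$. Then $\Delta(g^{-1})=-\Delta(g)$, so
\[
|f_{2L}-f_L|=\Bigl|\frac1{2L}\sum_{|g|=2L}\Delta(g)N_g\Bigr|=\Bigl|\frac1{4L}\sum_{|g|=2L}\Delta(g)I_g\Bigr|\leq\frac D2a_{2L}.
\]
Summing and using \eqref{Bavard} gives $\scl(w)\leq\frac14\sum_ja_{2^j}+\frac14$. The lemma follows, since $\scl(w)\geq\frac12$ by \cite{DH}.
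\end{proof}

Theorem \ref{Linear} is thereby reduced to the following statement about a single scale.

\begin{proposition}\label{Scale}
For every $L\geq2$ we have $R_{\rm lin}(w)\geq a_L/120$.
\end{proposition}

\subsection{Marked coverings}
Choose a finite covering $X$ of the rose on $S$ with girth greater than $2L$, and let $q$ be its degree. The preimage of $w$ is a finite union of cycles. Together these run through a path $b$ exactly $N_{g(b)}$ times, where $g(b)$ is the word spelled by $b$.

Suppose that some edges of $X$ are \emph{marked}, and that each marked edge is given an orientation. A \emph{bridge} is a reduced path $epe'$ in which $e,e'$ are marked and $p$ is a possibly empty path of unmarked edges. Call a bridge $b$ \emph{selected} if $L<|b|\leq2L$, both $e$ and $e'$ are traversed positively, and $I_{g(b)}>0$.

\begin{lemma}\label{Marking}
The marking can be chosen so that $\sum_{b\text{ selected}}I_{g(b)}\geq q\,a_L/60$.
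\end{lemma}

\begin{proof}
Mark the edges independently with probability $1/L$, and orient them at random. A reduced path of length $m\in(L,2L]$ has no repeated edge. So it is a bridge with positive ends with probability
\[
\frac1{4L^2}\Bigl(1-\frac1L\Bigr)^{m-2}\geq\frac1{4e^2L^2}.
\]
The sum of $\max\{I_{g(b)},0\}$ over all reduced paths $b$ of length $m$ is $\frac q2ma_m\geq\frac q2La_L$. Summing over the $L$ values of $m$, the expected value of the sum in the lemma is at least $q\,a_L/(8e^2)\geq q\,a_L/60$.
\end{proof}

\subsection{The representation}
We use the following standard properties of the Maslov index \cite{RS,BargeGhys}. For a symmetric matrix $A$ put $\Lambda(A):=(1+iA)\R^n$.
\begin{itemize}
\item A path of Lagrangians with endpoints transverse to $\Lambda'$ has a crossing number with $\Lambda'$. For closed paths this is the Maslov index, which does not depend on $\Lambda'$.
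\item A path $\Lambda(A_t)$ has crossing number $0$ with $i\R^n$, and crossing number $\frac12(\sig(A_1-B)-\sig(A_0-B))$ with $\Lambda(B)$.
\item If $g\in\Sp(2n,\R)$ is represented by a path $g_t$ with $g_1\Lambda=\Lambda$, then $n\mu(g)$ is the Maslov index of the loop $g_t\Lambda$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Scale}]
Fix a marking as in Lemma \ref{Marking}. Let $M$ be an upper bound for the lengths of the cycles above $w$.

\emph{States.} A \emph{state} is a pair $x=(e,p)$, where $e$ is a marked edge traversed in either direction, and $p$ is a reduced unmarked path of length at most $M$ starting at the end of $e$. It is \emph{located} at the end of $p$. Its \emph{sign} is $+$ or $-$ according to the direction of $e$. We write $[e]$ for $(e,\emptyset)$.

Two states $(e,p)$ and $(e',p')$ with the same location are \emph{linked} if $ep\bar p'\bar e'$ reduces to a selected bridge or to the reverse of one. Linked states have opposite signs.

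There are finitely many states. For small $\epsilon>0$ we can therefore find linearly independent unit vectors $v_x\in\R^d$, spanning a proper subspace, such that for $x\neq y$ we have $\langle v_x,v_y\rangle=\epsilon$ if $x,y$ are linked and $\langle v_x,v_y\rangle=0$ otherwise. With $n:=2^d$ and the sign of $x$, put
\[
A_x:=\pm\tfrac12\sqrt{2-\epsilon}+\gamma(v_x).
\]
The matrix $t+\gamma(v)$ has eigenvalues $t\pm|v|$ with equal multiplicities, and $|v_x-v_y|^2$ is $2-2\epsilon$ or $2$ according as $x\neq y$ are linked or not. So $A_x-A_y$ is invertible for $x\neq y$. Its signature is $\pm n$, with the sign of $x$, if $x$ and $y$ are linked, and is $0$ otherwise.

\emph{Holonomy.} An unmarked edge $u$ acts on the states located at its initial vertex by appending $u$ to $p$ and reducing, as long as the length stays at most $M$. This partial bijection preserves signs and linking. Hence it is induced by some $O_u\in SO(d)$, and we take $O_{\bar u}=O_u^{-1}$. Let $\hol(u)$ be $\hat O_u$, joined to the identity within $SO(n)\subset{\rm Sp}(2n,\R)$. It carries $\Lambda(A_x)$ to the Lagrangian of the image state.

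For a marked edge $e$, the states $[e]$ and $[\bar e]$ have different locations, so $A_{[e]}-A_{[\bar e]}$ is invertible of signature $0$. Let $\hol(e)$ be the time-$s$ map of the linear symplectic flow which expands $\Lambda(A_{[e]})$ and contracts $\Lambda(A_{[\bar e]})$ at unit rate. Here $s$ is a large parameter, and $\hol(\bar e)=\hol(e)^{-1}$.

\emph{Invariant Lagrangians.} Consider a cycle above $w$. If it has no marked edge, its holonomy fixes $\R^n$ and the resulting loop is constant. Otherwise it is covered by consecutive bridges $epe'$. The holonomy of $p$ takes $\Lambda(A_{[e]})$ to $\Lambda(A_{(e,p)})$, which is transverse to $\Lambda(A_{[\bar e']})$. So for large $s$ the holonomy of $pe'$ maps a small closed ball around $\Lambda(A_{[e]})$ into a small closed ball around $\Lambda(A_{[e']})$. By Brouwer's theorem the holonomy of the cycle fixes a Lagrangian in these balls. Its parallel transport is a loop, and we count the crossings of this loop with $i\R^n$.

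Unmarked edges contribute nothing, since $SO(n)$ preserves $i\R^n$. Along $e'$ the loop runs from some $\Lambda(A)$ with $A$ near $A_{(e,p)}$ to some $\Lambda(A')$ with $A'$ near $A_{[e']}$, and it stays transverse to $\Lambda(B)$, where $B:=A_{[\bar e']}$. Close up this arc by the segment from $A'$ to $A$, and compute the Maslov index with respect to both $i\R^n$ and $\Lambda(B)$. This shows that the arc has crossing number
\[
\tfrac12\bigl(\sig(A-B)-\sig(A'-B)\bigr)=\tfrac12\sig\bigl(A_{(e,p)}-A_{[\bar e']}\bigr)
\]
with $i\R^n$. This is $n/2$ if $epe'$ is selected, $-n/2$ if its reverse is selected, and $0$ otherwise. So the Maslov indices of all the loops add up to $\frac n2\sum_{b\text{ selected}}I_{g(b)}$.

\emph{Induction.} Take the direct sum of $q$ copies of $\C^n$, indexed by the vertices of $X$. Let each letter of $S$ act by the holonomies of the edges above it, followed by the corresponding permutation of the summands. As $n$ is even, this permutation can be joined to the identity in $SO(nq)$. We obtain an anti-homomorphism $\hol:F\to\Sp(2nq,\R)$.

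The element $\hol(w)$ fixes the direct sum of the Lagrangians found above. The permutations cause no crossings with $i\R^{nq}$, since our Lagrangians are transverse to $i\R^n$ at all vertices. Therefore
\[
\mu(\hol(w))=\frac1{2q}\sum_{b\text{ selected}}I_{g(b)}\geq\frac{a_L}{120}.
\]
Finally, $a_L$ is the same for $w$ and $w^{-1}$. Running the construction for $w^{-1}$ and putting $\rho(g):=\hol(g^{-1})$ gives a homomorphism with $\mu(\rho(w))\geq a_L/120$.
\end{proof}

This completes the proof of Theorem \ref{Linear}.

\section{Circle actions and random words}

\subsection{A bound for all circle actions at once}
Call $\rho:F\to\Homeo$ \emph{normalized} if $0\leq\rho(s)(0)<1$ for all $s\in S$. Multiplying generators by integer translations does not affect $\rho$ on $[F,F]$, so only normalized actions matter for $R_{\rm circ}$. Let $W_N=s_N\cdots s_1$ be the simple random walk on $F$, with steps in $S^\pm:=S\cup S^{-1}$.

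\begin{proposition}\label{Walk}
There is a $C=C(k)$ such that, with probability at least $1-e^{-N^{1/3}}$, all normalized $\rho$ satisfy $T(\rho(W_N))\leq CN^{2/3}$.
\end{proposition}

\begin{proof}
We dominate each action by one of a small number of discrete systems. Let $K:=\lceil N^{1/3}\rceil$. A \emph{system} is a family $(\lambda_s)_{s\in S^\pm}$ of non-decreasing maps $\Z\to\Z$ such that, for all $j$,
\[
\lambda_s(j+K)=\lambda_s(j)+K,\qquad|\lambda_s(j)-j|\leq3K,\qquad\frac1{2k}\sum_s\lambda_s(j)\leq j+1 .
\]
There are at most $((6K+1)4^K)^{2k}\leq e^{7kK}$ systems.

For a fixed system let $j_0:=0$ and $j_t:=\lambda_{s_t}(j_{t-1})$. Then $j_t-t$ is a supermartingale with increments bounded by $4K$. By Azuma's inequality, $j_N\geq(A+1)N$ has probability at most
\[
\exp\bigl(-A^2N/(32K^2)\bigr)\leq\exp(-A^2K/256).
\]
Take $A^2=256(7k+1)$. Then with probability at least $1-e^{-K}$, all systems satisfy $j_N<(A+1)N$.

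Now let $\rho$ be normalized, so that each letter moves points by at most $2$. Lift a stationary probability measure of the walk on the circle to $\R$, and let $h$ be its left-continuous distribution function with $h(0)=0$. Thus $h$ is non-decreasing and $h(x+1)=h(x)+1$. By stationarity,
\[
\frac1{2k}\sum_sh(\rho(s)x)-h(x)
\]
is a constant $c_0$. The expectation of $T(\rho(W_t))$ is therefore $c_0t+O(1)$. It also vanishes, since $W_t$ and $W_t^{-1}$ have the same distribution. Hence $c_0=0$.

Put
\[
x_j:=\max\{x\,|\,h(x)\leq j/K\},\qquad\lambda_s(j):=\lceil Kh(\rho(s)x_j)\rceil .
\]
We have $x_{j+K}=x_j+1$ and $j/K-1\leq h(x_j)\leq j/K$. Together with $c_0=0$, this shows that $(\lambda_s)$ is a system. Moreover $\rho(s)x_j\leq x_{\lambda_s(j)}$, so by induction $\rho(W_N)x_0\leq x_{j_N}$. On the event above we conclude that
\[
T(\rho(W_N))\leq x_{j_N}-x_0+1\leq j_N/K+2\leq(A+1)N^{2/3}+2. \qedhere
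\]
\end{proof}

\subsection{Random words}
We shall use Sharp's theorem \cite{Sharp} that, for even $\ell\to\infty$, the proportion of reduced words of length $\ell$ which lie in $[F,F]$ is asymptotic to a positive multiple of $\ell^{-k/2}$. An event of probability $O(\ell^{-k-1})$ for uniformly random reduced words thus remains negligible after conditioning on $[F,F]$.

\begin{proof}[Proof of Theorem \ref{Random}]
At each step the length of the random walk increases with probability at least $3/4$. So for large $\ell$ it reaches $\ell$ within $4\ell$ steps with probability at least $1/2$. Hence there is an $N\in[\ell,4\ell]$ for which $|W_N|=\ell$ has probability at least $1/(8\ell)$. Conditioned on this event, $W_N$ is uniform among the words of length $\ell$. By Proposition \ref{Walk}, all but a proportion $8\ell e^{-\ell^{1/3}}$ of these words satisfy $T(\rho(w))\leq C(4\ell)^{2/3}$ for every normalized $\rho$. This gives the bound on $R_{\rm circ}$.

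Next let $L:=\lceil(k+3)\log_{2k-1}\ell\rceil$. In a reduced word, an occurrence of $g$ cannot overlap an occurrence of $g^{-1}$. So the probability that a random reduced word of length $\ell$ contains both some word of length $L$ and its inverse is at most $\ell^2(2k-1)^{-L}\leq\ell^{-k-1}$.

Suppose that this does not happen. Then cyclic reduction removes fewer than $2L$ letters. The cyclically reduced word has at least $\ell-3L$ occurrences of subwords of length $L$ which do not wrap around, no two of them mutually inverse, and at most $L$ which do. Hence $La_L\geq2(\ell-3L)-2L\geq\ell$ for large $\ell$. Proposition \ref{Scale} now gives $R_{\rm lin}(w)\geq\ell/(120L)$.

Finally, $\scl(w)\log\ell/\ell$ converges in probability to $\frac16\log(2k-1)$ by \cite{CWRandom}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BargeGhys} J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992), 235--265.

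\bibitem{Bavard} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. 37 (1991), 109--150.

\bibitem{BenSimon} G. Ben Simon, \emph{The nonlinear Maslov index and the Calabi homomorphism}, Commun. Contemp. Math. 9 (2007), 769--780.

\bibitem{BSH} G. Ben Simon and T. Hartnick, \emph{Quasi-total orders and translation numbers}, arXiv:1106.6307.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

\bibitem{scl} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{Faces} D. Calegari, \emph{Faces of the scl norm ball}, Geom. Topol. 13 (2009), 1313--1336.

\bibitem{CWZig} D. Calegari and A. Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. 5 (2011), 711--746.

\bibitem{CWRandom} D. Calegari and A. Walker, \emph{Random rigidity in the free group}, Geom. Topol. 17 (2013), 1707--1744.

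\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, \emph{Symmetric random walks on ${\rm Homeo}^+(\R)$}, Ann. Probab. 41 (2013), 2066--2089.

\bibitem{DH} A. Duncan and J. Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991), 225--237.

\bibitem{EKP} Y. Eliashberg, S. S. Kim and L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006), 1635--1747.

\bibitem{EP} Y. Eliashberg and L. Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000), 1448--1476.

\bibitem{Givental} A. Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 71--103.

\bibitem{GKPS} G. Granja, Y. Karshon, M. Pabiniak and S. Sandon, \emph{Givental's non-linear Maslov index on lens spaces}, Int. Math. Res. Not. (2021), 18225--18299.

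\bibitem{Grigorchuk} R. Grigorchuk, \emph{Some results on bounded cohomology}, London Math. Soc. Lecture Note Ser. 204, 1995, 111--163.

\bibitem{Heuer} N. Heuer, \emph{Gaps in scl for amalgamated free products and RAAGs}, Geom. Funct. Anal. 29 (2019), 198--237.

\bibitem{LW} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017), 604--612.

\bibitem{RS} J. Robbin and D. Salamon, \emph{The Maslov index for paths}, Topology 32 (1993), 827--844.

\bibitem{Satake} I. Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965), 425--461.

\bibitem{Sharp} R. Sharp, \emph{Local limit theorems for free groups}, Math. Ann. 321 (2001), 889--904.

\end{thebibliography}

\end{document}
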